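\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal constructions for relative sizes of iterated sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kravitz showed that one can prescribe the relative order of the iterated sumset sizes $|hA_1|,\ldots,|hA_n|$ for all $1\le h\le H$. We determine how large the sets must be. For fixed $n\ge2$, the least cardinality that always suffices in $\Z$ has order $\sqrt{H/\log H}$, and the least diameter has order $H^2/\log H$. This solves a problem of Fox, Kravitz, and Zhang up to constant factors. We also show that Kravitz's theorem holds in every abelian group of order at least $C_n^H$, which is optimal apart from the value of $C_n$, and that in every infinite abelian group one can additionally prescribe the order for $h>H$.
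\end{abstract}

\maketitle

\section{Introduction}

Given a subset $A$ of an abelian group, write $hA$ for the set of sums of $h$ not necessarily distinct elements of $A$. Nathanson~\cite{nathanson} asked how the relative order of
$$|hA_1|,\ldots,|hA_n|$$
can vary with $h$. Kravitz~\cite{kravitz} proved that in every sufficiently large abelian group one can prescribe this order for all $1\le h\le H$; see also~\cite{PdR}. Fox, Kravitz, and Zhang~\cite{FKZ} then showed that one can prescribe even the differences $|hA_k|-|hA_l|$.

The latter authors also asked how small the sets can be. Let $\kappa(H)$ be the least $k$ such that every sequence in $\{-,+\}^H$ is the sequence of signs of $|hA|-|hB|$, $1\le h\le H$, for some $A,B\subseteq\Z$ of size at most $k$. Define $\nu(H)$ in the same way, as the least $N$ such that subsets of $\{0,\ldots,N\}$ suffice. They proved that
\begin{equation}\label{eq:FKZ}
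\sqrt{H/\log H}\ll\kappa(H)\ll H\qquad\text{and}\qquad H+1\le\nu(H)\ll H^3
\end{equation}
for $H\ge3$, and they singled out the growth rates of $\kappa$ and $\nu$ as the main open problem. We know of no later improvement; recent work such as~\cite{rajagopal,shin} concerns the possible values of a single $|hA|$.

Our main result determines both growth rates. Write $[M,N]:=\{M,M+1,\ldots,N\}$. Given tuples $\tau_1,\ldots,\tau_H\in[1,n]^n$, say that finite sets $A_1,\ldots,A_n$ \emph{follow} these tuples if, for all $k,l$,
$$|hA_k|-|hA_l|=\begin{cases}\tau_h(k)-\tau_h(l)&\text{for }1\le h\le H,\\ 0&\text{for }h>H.\end{cases}$$
In particular, $|hA_1|,\ldots,|hA_n|$ are then ordered as $\tau_h$ for each $h\le H$, ties included.

\begin{theorem}\label{thm:main}
Let $n,H\ge2$. Any tuples $\tau_1,\ldots,\tau_H\in[1,n]^n$ are followed
\begin{enumerate}[(i)]
\item by some sets of integers of size $O_n(\sqrt{H/\log H})$, and
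\item by some sets of integers contained in $[0,N]$, where $N=O_n(H^2/\log H)$.
\end{enumerate}
Both bounds are optimal, even if one prescribes only the relative order of two sets:
$$\kappa(H)\asymp\sqrt{H/\log H}\qquad\text{and}\qquad\nu(H)\asymp H^2/\log H.$$
\end{theorem}

The lower bound on $\kappa(H)$ is the one in \eqref{eq:FKZ}, and the other three bounds are new. The sets in (i) and (ii) must in general be different, since $[0,N]$ has too few small subsets. We have not determined the best constants or their dependence on $n$.

In general groups, we obtain the correct form of the hypothesis ``sufficiently large'' in Kravitz's theorem.

\begin{theorem}\label{thm:groups}
For each $n\in\N$ there is a constant $C_n$ with the following property. If $H\in\N$ and $G$ is a finite or infinite abelian group with $|G|\ge C_n^H$, then any $\tau_1,\ldots,\tau_H\in[1,n]^n$ are followed by some sets $A_1,\ldots,A_n\subseteq G$ of size at most $C_nH$. One can moreover arrange that $hA_1=\cdots=hA_n$ for all $h>H$.
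\end{theorem}

Both bounds are optimal apart from the value of $C_n$. Indeed, for $A\subseteq\F_p^N$ the quantity $|hA|$ is constant once $h\ge(p-1)\min\{N,|A|-1\}$. Two subsets of $\F_2^N$ can therefore change order between $h=H-1$ and $h=H$ only if $N\ge H$ and one of them has more than $H$ elements. In the same way, for each fixed $p$ the dimension and the cardinality required in $\F_p^N$ both have order $H$. These quantities were asked about in~\cite{FKZ}, where the construction uses dimension of order $H^3\log H$.

Kravitz~\cite[Theorem 1.2]{kravitz} proved the next statement for $G=\Z$ and posed the general case as an open problem. We deduce it from Theorem~\ref{thm:groups}.

\begin{theorem}\label{thm:limit}
Let $G$ be an infinite abelian group, and let $\tau_1,\ldots,\tau_H,\tau_\infty\in\N^n$. Then there are finite sets $A_1,\ldots,A_n\subseteq G$ such that $|hA_1|,\ldots,|hA_n|$ are ordered as $\tau_h$ for each $h\le H$ and as $\tau_\infty$ for each $h>H$.
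\end{theorem}

\subsection{Proof strategy and paper outline}
All of our constructions delete points from one common set, in such a way that the deletions affect the sumsets independently. The idea of deleting points whose absence is invisible in twofold sums comes from~\cite{FKZ}. Section~\ref{sec:strategy} sets up this framework.

In Section~\ref{sec:size} we prove Theorem~\ref{thm:main}(i) by storing $H$ bits in an integer program with $O(\sqrt{H/\log H})$ unknowns. In Section~\ref{sec:diam} we prove Theorem~\ref{thm:main}(ii) by making the left and right endpoints of the gaps in $hA$ recur with slightly different periods, so that each endpoint meets many partners. In Section~\ref{sec:lower} we prove the lower bound on $\nu(H)$ by showing that $O(N/H)$ integers determine all of the sizes $|hA|$ with $h\ge H$. Sections~\ref{sec:groups} and~\ref{sec:limit} contain the proofs of Theorems~\ref{thm:groups} and~\ref{thm:limit}.

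\section{The general strategy}\label{sec:strategy}

\subsection{Switchboards}
A \emph{switchboard} is a finite subset $A$ of an abelian group together with a finite family of subsets $R\subseteq A$, called \emph{switches}, with the following property. For each $h\in\N$ there are pairwise disjoint sets $R^{(h)}\subseteq hA$, called \emph{shadows}, such that $R^{(1)}=R$ and
$$h\Big(A\setminus\bigcup_{R\in\mathcal S}R\Big)=hA\setminus\bigcup_{R\in\mathcal S}R^{(h)}$$
for every collection $\mathcal S$ of switches. The \emph{loss} of $R$ is the function $h\mapsto|R^{(h)}|$. The switchboard \emph{realizes} a list of functions if each of them is a signed sum of losses, with no switch used more than once in total.

Given $\tau_1,\ldots,\tau_H$, define $n^2$ \emph{targets} $g_{k,l}:\N\to\{0,1\}$, for $k,l\in[1,n]$, by setting $g_{k,l}(h)=1$ exactly when $h\le H$ and $l\le\tau_h(k)$.

\begin{lemma}\label{lem:assemble}
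If a switchboard $A$ realizes the targets, then deleting suitable switches from $A$ gives sets $A_1,\ldots,A_n$ that follow $\tau_1,\ldots,\tau_H$.
\end{lemma}

\begin{proof}
To form $A_k$, delete the switches that occur with a minus sign in some $g_{k,l}$ and those that occur with a plus sign in some $g_{k',l}$ with $k'\ne k$. If $\Lambda$ is the total loss of all switches that occur with a plus sign, then $|hA_k|=|hA|-\Lambda(h)+\sum_l g_{k,l}(h)$.
\end{proof}

We will build switchboards in $\Z^D$ and move them by a homomorphism $\psi$. Call a point of $hA$ \emph{isolated} if no other point of $hA$ has the same image under $\psi$.

\begin{lemma}\label{lem:image}
Suppose that for each $h$ the homomorphism $\psi$ is injective on the union of the shadows in $hA$. Then $\psi(A)$ is a switchboard whose shadows are obtained from those of $A$ by keeping the isolated points and applying $\psi$.
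\end{lemma}

\begin{proof}
A point of a shadow that is not isolated shares its image with a point lying in no shadow, so its image survives all deletions. The image of an isolated point disappears exactly when the point does.
\end{proof}

\subsection{Punctured hexagons}
Let $X,W$ be disjoint finite subsets of an abelian group $\Gamma$, and let $U\subseteq W$ consist of elements of distinct cosets of the subgroup generated by $X$. For $u\in U$, say that $y\in u+(h-1)X$ is \emph{$h$-exposed to $u$} if every expression for $y$ as a sum of $h$ elements of $X\cup W$ consists of $u$ and $h-1$ elements of $X$. Set
$$\Theta^\circ:=\{\pm(1,0),\pm(0,1),\pm(1,1)\},\qquad\Theta:=\Theta^\circ\cup\{0\}\subseteq\Z^2.$$

\begin{lemma}\label{lem:hexagon}
The set $A:=(X\times\{0\})\cup(W\times\Theta)$ is a switchboard with switches $\{(u,0)\}$ for $u\in U$. The shadow of $\{(u,0)\}$ in $hA$ consists of the points $(y,0)$ such that $y$ is $h$-exposed to $u$.
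\end{lemma}

\begin{proof}
We have $2\Theta^\circ=2\Theta$, and hence $j\Theta^\circ=j\Theta$ for all $j\ge2$. So a sum with at least two summands from $W\times\Theta$ can be rewritten to avoid all switches. A point that disappears must therefore have the form $(y,0)$ with $y\in u+(h-1)X$ and $(u,0)$ deleted. If $y$ is $h$-exposed to $u$, then this point does disappear. Otherwise $y$ has an expression that uses no element of $W$, or at least two, or exactly one, which lies outside $U$ by the coset condition. In each case $(y,0)$ survives.
\end{proof}

\section{Sets of small cardinality}\label{sec:size}

\subsection{A look-up table}
The following lemma is modeled on the theorem of Nechiporuk and Lupanov~\cite{nechiporuk,lupanov} that every Boolean function of $m$ variables can be computed with $O(\sqrt{2^m/m})$ threshold gates.

\begin{lemma}\label{lem:table}
Let $M\in\N$ and $f:[0,M]\to\{0,1\}$. There are an integer linear system $Pv=u$ in $O(\sqrt{M/\log(2M)})$ unknowns and an integer linear form $\iota$ such that the system has exactly $M+1$ solutions $v_0,\ldots,v_M$ in nonnegative integers, and
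$$\iota(v_i)=i,\qquad\|v_i\|_1=2M-i+f(i).$$
\end{lemma}

\begin{proof}
It suffices to obtain $\|v_i\|_1\le2M-i$ in place of the last condition, together with an integer linear form $o$ satisfying $o(v_i)=f(i)$. We can then add one more unknown and require all of the unknowns to sum to $2M-\iota+o$. For bounded $M$, use the single equation $\rho_0+\cdots+\rho_M=1$, with $\iota:=\sum i\rho_i$ and $o:=\sum f(i)\rho_i$.

For large $M$, set $\ell:=\lfloor\frac14\log_2M\rfloor$ and $k:=\lceil\sqrt{(M+1)/\ell}\rceil$. Let $a,b$ range over $[0,k-1]$ and $e$ over $[0,\ell-1]$. Extend $f$ by zero, and put
$$F_{ab}:=\sum_e2^ef\big((ak+b)\ell+e\big)\in[0,2^\ell-1].$$
Take unknowns $\rho_a,\gamma_b,\epsilon_e,z_e,o$, each at most $1$, subject to
\begin{gather*}
\sum_a\rho_a=\sum_b\gamma_b=\sum_e\epsilon_e=1,\qquad
\iota:=k\ell\sum_aa\rho_a+\ell\sum_bb\gamma_b+\sum_ee\epsilon_e\le M,\\
\Big|\sum_aF_{ab}\rho_a-\sum_e2^ez_e\Big|\le2^\ell(1-\gamma_b)\quad\text{for all }b,\qquad|o-z_e|\le1-\epsilon_e\quad\text{for all }e.
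\end{gather*}
The first line selects an index $i=(ak+b)\ell+e\in[0,M]$. The second line then says precisely that the $z$'s are the binary digits of $F_{ab}$ and that $o=z_e=f(i)$. Turn the $O(k)$ linear inequalities into equations by adding slack unknowns. The slack in $\iota\le M$ equals $M-i$. The other $O(k)$ unknowns are each $O(2^\ell)$, so their sum is $O(M^{3/4})$, which is at most $M$.
\end{proof}

\subsection{Assembling the pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take a finite list of systems from Lemma~\ref{lem:table}, each with $f(M)=0$. For each of them we have the following property:
\begin{equation}\label{eq:pointed}
\text{if $v\ge0$ and $t\ge0$ are integral and $Pv=-tu$, then $v=0$ and $t=0$.}
\end{equation}
Indeed, otherwise adding multiples of the nonzero vector $v+tv_0$ to $v_0$ would give infinitely many solutions. In particular, $u$ and the columns of $P$ are nonzero.

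Let $\Gamma$ be the direct sum of an infinite cyclic group $\Z x$ and, for each system, the lattice containing $u$ and the columns of $P$. Set $X:=\{0,x\}$, and let $U$ be the set of right-hand sides $u$. Let $W$ consist of $U$ and the vectors $Pe_j+\iota(e_j)x$, where $e_j$ runs over the standard basis vectors of each system.

Consider an expression for $u+ix$ as a sum of elements of $X\cup W$. By \eqref{eq:pointed}, it uses no elements coming from other systems. Again by \eqref{eq:pointed}, its summands from $W$ either consist of $u$ alone or have multiplicities $v_{i'}$ for some $i'\le i$. An expression of the second kind has
$$\|v_{i'}\|_1+i-i'=2M+i-2i'+f(i')$$
nonzero summands, and this is least when $i'=\min\{i,M\}$. Hence $u+ix$ is $h$-exposed to $u$ exactly when $0\le i<M$ and $i<h<2M-i+f(i)$. In the switchboard of Lemma~\ref{lem:hexagon}, the corresponding switch has loss
$$\lambda_{M,f}(h)=\#\{0\le i<M:\ i<h<2M-i+f(i)\}.$$
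It follows that
$$\lambda_{M,f}(h)-\lambda_{M,0}(h)=\sum_{0\le i<M}f(i)\one_{h=2M-i},\qquad\lambda_{1,0}(h)=\one_{h=1}.$$

Thus two systems realize the restriction of a target to $[M+1,2M]$, and at most one more system handles $h=1$. Do this for every target and every $M=1,2,4,\ldots$ less than $H$. The resulting switchboard $A$ realizes the targets, and
$$|A|\ll n^2\sum_M\sqrt{M/\log(2M)}\ll n^2\sqrt{H/\log H}.$$
Its shadows are empty for $h>2H$. Choose a homomorphism to $\Z$ that is injective on $hA$ for each $h\le2H$, and apply Lemmas~\ref{lem:image} and~\ref{lem:assemble}.
\end{proof}

\section{Sets of small diameter}\label{sec:diam}

We will construct a switchboard whose losses compute sums of cyclic shifts of words, with each shift of each word available only once. The first task is to express the targets efficiently in this form.

\subsection{Balanced decompositions}
In the next lemma it is essential that $\mu$ does not depend on $f$; a similar requirement appears in the smooth codes of Katz and Trevisan~\cite{KT}. The proof combines the gambler's doubling strategy with a small redundant frame.

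\begin{lemma}\label{lem:smooth}
For each integer $r\ge2$ there are an integer $4\le T\le r^{O(1)}$, a set $\mathcal W\subseteq\{0,\pm1\}^T$ of size $2^{O(r)}$, and nonnegative weights $\mu(w)$, $w\in\mathcal W$, with sum $O(T/r)$, such that the following holds. Every $f\in\{0,1\}^T$ is the sum of a random list of at most $T^2$ words from $\mathcal W$, in which the expected multiplicity of each $w$ is at most $\mu(w)$.
\end{lemma}

\begin{proof}
Set $I:=\lceil\log_{3/2}r\rceil$, $R:=2^Ir$, and $T:=3^IR$. Identify $\Z^T$ with $\Z^R\otimes(\Z^3)^{\otimes I}$, and write $f=\sum_{u=1}^Re_u\otimes f_u$. Let
$$\eta_1:=(1,1,1),\quad\eta_2:=(1,-1,-1),\quad\eta_3:=(-1,1,-1),\quad\eta_4:=(-1,-1,1).$$
We have $(2,0,0)=\eta_1+\eta_2$, $(2,2,0)=\eta_1-\eta_4$, and $(2,2,2)=\eta_1-\eta_2-\eta_3-\eta_4$. By symmetry, twice any vector in $\{0,\pm1\}^3$ is a $\{0,\pm1\}$-combination of the $\eta_j$. For $0\le i\le I$, let $E_i$ be the set of the $4^i3^{I-i}$ pure tensors whose first $i$ factors are among the $\eta_j$ and whose other factors are standard basis vectors. Applying the preceding fact in one factor at a time gives
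$$2^if_u=\sum_{\eta\in E_i}\gamma_{u,i,\eta}\,\eta,\qquad\gamma_{u,i,\eta}\in\{0,\pm1\}.$$

Independently for each $u$, choose $t_u\in[0,I]$, taking each value $i<I$ with probability $2^{-i-1}$ and the value $I$ with probability $2^{-I}$. Let $z_{u,i}$ equal $-1$, $1$, or $0$ according as $i<t_u$, $i=t_u$, or $i>t_u$. Then $\sum_i2^iz_{u,i}=1$, so
$$f=\sum_{i=0}^I\sum_{\eta\in E_i}\theta_{i,\eta}\otimes\eta,\qquad\text{where }\theta_{i,\eta}:=(z_{u,i}\gamma_{u,i,\eta})_{u=1}^R.$$

Suppose that $i<I$. Then $z_{u,i}$ takes each of the values $\pm1$ with probability $2^{-i-1}$. Write $\theta_{i,\eta}=\rho-\rho'$, where $\rho(u),\rho'(u)$ are the positive and negative parts of $\theta_{i,\eta}(u)$, except that both equal $1$ when $\gamma_{u,i,\eta}=0$ and $z_{u,i}=1$. Whatever $f$ is, each of $\rho,\rho'\in\{0,1\}^R$ has independent coordinates of mean $2^{-i-1}$.

Put $r_i:=\lceil r/(i+1)\rceil$. Split $[1,R]$ into at most $2R/(2^ir_i)$ intervals of length $2^ir_i$, the last possibly shorter. Within each interval, cut the support of $\rho$ from left to right into pieces of size $r_i$, the last possibly smaller. The expected number of pieces is at most $3R/(2^ir_i)$, and the number of possible pieces is at most $R(2^ie)^{r_i}=2^{O(r)}$. Put $\one_S\otimes\eta$ on the list for each piece $S$ of $\rho$, and likewise $-\one_S\otimes\eta$ for each piece of $\rho'$. The expected multiplicities of the words listed so far do not depend on $f$, and we take them as weights.

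For $i=I$, split $\theta_{I,\eta}\otimes\eta$ into words $\pm e_u\otimes\eta$. Each of these $2R4^I$ words is used with probability at most $2^{-I}$, and we add $2^{-I}$ to its weight. The total weight is at most
$$\sum_{i<I}4^i3^{I-i}\frac{6R}{2^ir_i}+2R\,2^I\le\frac{6T}r\sum_{i\ge0}(i+1)(2/3)^i+2T(2/3)^I\le\frac{56T}r.$$
The list has length at most $2R(I+1)4^I\le T^2$, and there are $2^{O(r)}$ possible words.
\end{proof}

\begin{proposition}\label{prop:shifts}
Let $r,T$ be as above, and let $c\ge2^{Cr}$ be an integer, where $C$ is a large absolute constant. For any $f_1,\ldots,f_c:\Z/T\Z\to\{0,1\}$, there are $d=O(c/r)$ words $w_1,\ldots,w_d:\Z/T\Z\to\{0,\pm1\}$ and pairwise disjoint sets $\Omega_1,\ldots,\Omega_c\subseteq[1,d]\times[0,T-1]$ such that
$$f_\alpha(i)=\sum_{(l,x)\in\Omega_\alpha}w_l(x+i)\qquad\text{for all }\alpha,i.$$
\end{proposition}

\begin{proof}
Independently for each $\alpha$, choose a uniformly random $x_\alpha\in[0,T-1]$ and apply Lemma~\ref{lem:smooth} to $i\mapsto f_\alpha(i-x_\alpha)$. This expresses $f_\alpha$ as a sum of functions $w(x_\alpha+\cdot)$ with $w\in\mathcal W$. Let $Z(w,x)$ be the total number of times that $w$ is used with shift $x$. It has mean at most $c\mu(w)/T$ and variance at most $cT^4$, so
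$$\mathbb E\sum_{w\in\mathcal W}\max_xZ(w,x)\le\sum_{w\in\mathcal W}\Big(\frac{c\mu(w)}T+T^3\sqrt c\Big)\ll\frac cr.$$
Fix an outcome for which the sum is $O(c/r)$. Take $\max_xZ(w,x)$ copies of each $w$, and assign different copies to different uses of the same pair $(w,x)$.
\end{proof}

\subsection{The building block}
Let $d\ge1$, $T\ge4$, and $c\ge100T$ be integers, and set
$$K:=100dT,\qquad q:=K+2d,\qquad s_0:=7K/2,\qquad L:=(T+1)c.$$
We refer to the coordinates of a point of $\Z^2$ as its \emph{column} and \emph{height}, and we call the columns in $[3K,4K-1]$ \emph{main}. Given a function $\omega$ from the main columns to $[c,2c]$, define
$$A:=\{(0,0),(0,1),(q,0)\}\cup\big(\{K\}\times[1,c+1]\big)\cup\bigcup_{s\text{ main}}\big(\{s\}\times[1,\omega(s)+1]\big).$$
There are two kinds of switches. The \emph{point switches} are the singletons $\{(s,1)\}$ with $s$ in $\Sigma:=[s_0-K/20,s_0+K/20]$. The \emph{segment switches} are any given disjoint, pairwise nonadjacent segments $\{s_0\}\times[z+1,z+\ell]$ with $\ell<T$ and with all heights between $0.5c$ and $0.55c$.

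\begin{lemma}\label{lem:planar}
The set $A$ is a switchboard. The shadows in $hA$ of the two kinds of switches are $\{(s+jq,1):0\le j<h\}$ and $\{(s_0,z+i):h\le i\le\ell\}$, respectively.
\end{lemma}

\begin{proof}
Let $p$ lie in a switch, and let $p'\in A$. We claim that $p+p'$ is a sum of two points of $A$ outside all switches, unless $p'=(0,0)$, or $p$ is a point switch and $p'=(q,0)$, or $p$ lies in a segment switch and $p'=(0,1)$. When $p'$ is in column $0$ or $q$, this follows from
$$(s,1)+(0,1)=(s,2)+(0,0),\qquad(s_0,z)+(q,0)=(s_0+2d,z-1)+(K,1).$$
Otherwise, let $\sigma$ be the height of $p+p'$. If $\sigma\ge4$, keep the two columns and redistribute the height so that both heights are at least $2$. When $\sigma<c/2$, any such choice works. When $\sigma\ge c/2$, there are at least $c/3$ choices, of which at most $c/10+2$ meet a segment switch.

If $\sigma\le3$, then $p=(s,1)$ with $s\in\Sigma$. For $p'=(K,z)$, we have $p+p'=(s-2d,z+1)+(q,0)$. If $p'$ is in a main column, keep the heights and change the columns: there are at least $0.45K$ ordered pairs of main columns with the right sum, and at most $2|\Sigma|\le0.2K+2$ of them meet $\Sigma$. This proves the claim.

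Now delete some switches. Consider a point that disappears from $hA$, and express it with as few summands in switches as possible. One summand is a deleted point, and the claim restricts all of the others. So the point either has the form $(s+jq,1)$ with $(s,1)$ deleted and $0\le j<h$, or lies in column $s_0$ at height at least $c/2$.

Every expression for $(s+jq,1)$ consists of one point of height $1$ and copies of $(0,0)$ and $(q,0)$. The only point of $A$ of height $1$ whose column is congruent to $s$ modulo $q$ is $(s,1)$, so $(s+jq,1)$ does disappear when $(s,1)$ is deleted. Next, since $3q<s_0<4K$, every expression for a point in column $s_0$ consists of one point in that column and $h-1$ points in column $0$. Thus $(s_0,y)$ with $y\ge c/2$ disappears exactly when $\{s_0\}\times[y-h+1,y]$ is contained in a deleted segment.
\end{proof}

Define $\pi:\Z^2\to\Z$ by $\pi(y,z):=Ly+z$. Note that $\pi(A)\subseteq[0,4KL]$.

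\begin{lemma}\label{lem:loss}
The set $\pi(A)$ is a switchboard. A segment switch of length $\ell$ has loss $\varrho_\ell(h):=\max\{\ell-h+1,0\}$, and the point switch in column $s$ has loss
$$\lambda_s(h)=\#\{0\le j<\min\{h,T\}:\ h+jc+\omega(s-1+2jd)\le L\}.$$
\end{lemma}

\begin{proof}
All shadow points have heights in $[1,c]$, so Lemma~\ref{lem:image} applies. A shadow point $(y,z)$ is isolated exactly when $hA$ contains none of the points $(y-i,z+iL)$ with $i\ge1$. Every $(y,z)\in A$ satisfies $z\le1+cy/K$, so
\begin{equation}\label{eq:height}
z\le h+cy/K\qquad\text{for all }(y,z)\in hA.
\end{equation}
Shadows of segments occur only for $h<T$, and then \eqref{eq:height} shows that all of their points are isolated.

Consider the shadow point $(s+jq,1)$, where $j<h$. Suppose first that $j\le T$, and put $s':=s-1+2jd\in[3.4K,3.6K]$. The preceding column is $y:=s'+jK$. Adding one point from column $s'$, $j$ points from column $K$, and $h-j-1$ points from column $0$ shows that column $y$ of $hA$ contains all heights in
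$$[j+1,\ h+jc+\omega(s')].$$
We claim that it contains no greater height. Suppose that a sum in column $y$ uses $i_1$ points from column $K$, $i_2$ from column $q$, and $i_3$ from main columns. Then $i_1+i_2+3i_3\le j+3$, and the height is at most $h+i_1c+2i_3c$. The case $i_3=0$ is impossible, since it gives $y\equiv2i_2d\pmod K$ with $0\le2i_2d<0.4K$. If $i_3=1$ and $i_1=j$, then the sum is of the kind already described. In all other cases the height is at most $h+(j+1)c\le h+jc+\omega(s')$, as claimed.

Hence $(y,L+1)\in hA$ exactly when $h+jc+\omega(s')>L$. When this inequality fails, \eqref{eq:height} bounds the heights in columns to the left of $y$ by $h+(j+4)c\le2L$, so the shadow point is isolated. For $j=T$ the inequality always holds; in particular, $(s-1+Tq,L+1)\in(T+1)A$. Adding copies of $(q,0)$ and $(0,0)$ to this point shows that no shadow point with $j\ge T$ is isolated.
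\end{proof}

\subsection{Assembling the pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By part (i), we may assume that $H$ is large in terms of $n$. Set $r:=\lfloor\delta\log H\rfloor$ for a small absolute constant $\delta>0$, take $T$ from Lemma~\ref{lem:smooth}, and put $c:=\lceil H/T\rceil$. Then $c\ge2^{Cr}$ and $c\ge100n^2T^2$.

For each target $g$, apply Proposition~\ref{prop:shifts} to the functions $f_\alpha(i):=g(ic+\alpha)$, where $i\in[0,T-1]$ and $\alpha\in[1,c]$. Concatenate the $n^2$ resulting lists into one list $w_1,\ldots,w_d$ with $d\ll n^2c/r$, and let $\Omega_\alpha$ be the union of the corresponding $n^2$ sets. For $x\in\Z$, $l\in[1,d]$, and $e\in\{0,1\}$, write
$$s(x,l,e):=s_0+2dx+2l+e.$$
These integers are distinct, and they lie in $\Sigma$ when $|x|<T$. Define
$$\omega\big(s(x,l,e)-1\big):=2c-\alpha+e\qquad\text{whenever }(l,x)\in\Omega_\alpha,$$
and set $\omega:=c$ on all other main columns.

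We have $s(x,l,e)+2jd=s(x+j,l,e)$. So Lemma~\ref{lem:loss} shows that, for $|x|<T$, the difference $\lambda_{s(x,l,0)}(h)-\lambda_{s(x,l,1)}(h)$ counts the pairs $(j,\alpha)$ with
$$0\le j<\min\{h,T\},\qquad(l,x+j)\in\Omega_\alpha,\qquad h=(T-1-j)c+\alpha.$$
There are no such pairs if $h<T$ or $h>cT$. Otherwise, writing $h=ic+\alpha$ determines $\alpha$ and $j=T-1-i$, and $j<h$ holds automatically. Summing over the indices $l$ that belong to a given target $g$, we obtain
$$\sum_l\sum_{|x|<T}w_l(x-1)\big(\lambda_{s(x,l,0)}(h)-\lambda_{s(x,l,1)}(h)\big)=\sum_l\sum_{x':(l,x')\in\Omega_\alpha}w_l(x'+i)=g(h).$$
Thus the point switches realize the functions $g(h)\one_{h\ge T}$.

For $h<T$ we use segments, as in~\cite{FKZ}. We have $\one_{h=\ell}=\varrho_\ell(h)-2\varrho_{\ell-1}(h)+\varrho_{\ell-2}(h)$ for $h,\ell\in\N$, where $\varrho_0=\varrho_{-1}=0$. So at most $4n^2T$ segments of length less than $T$ suffice, and they fit in the allotted range because $4n^2T^2\le c/25$. The switchboard $\pi(A)$ now realizes the targets, and
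$$4KL\ll dT^2c\ll n^2(cT)^2/r\ll n^2H^2/\log H.$$
Lemma~\ref{lem:assemble} completes the proof.
\end{proof}

\section{The lower bound on the diameter}\label{sec:lower}

We need a standard consequence of Kneser's theorem~\cite{kneser}: if $S\subseteq\Z/D\Z$ contains $0$ and generates the group, then
\begin{equation}\label{eq:kneser}
jS=\Z/D\Z\qquad\text{for }j=\lfloor2D/|S|\rfloor.
\end{equation}
Indeed, Kneser's theorem says that $|jS|\ge j|S+V|-(j-1)|V|$, where $V$ is the stabilizer of $jS$. If $V$ were a proper subgroup, then $|S+V|\ge2|V|$, and hence $|jS|\ge(j+1)|S|/2>D$.

\begin{proposition}\label{prop:count}
Let $2\le R\le N\le R^3$ be integers. As $A$ ranges over the nonempty subsets of $[0,N]$, the sequence $(|hA|)_{h\ge7R}$ takes at most $N^{O(N/R)}$ values.
\end{proposition}

\begin{proof}
There are $N^{O(N/R)}$ sets with $|A|\le2N/R+1$, so consider the others. After translating and rescaling, we may assume that $\min A=0$, $\gcd A=1$, and $\max A=D\le N$. By \eqref{eq:kneser}, the set $RA$ meets every residue class modulo $D$. Adding copies of $0$ and $D$ shows that $hA\supseteq[RD,(h-R)D]$ for $h\ge2R$. With $F:=[0,RD-1]$, we get
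$$|hA|=|hA\cap F|+|h(D-A)\cap F|+(h-2R)D+1.$$
It therefore suffices to describe the sequence $(|hA\cap F|)_{h\ge7R}$ by $O(N/R)$ integers in $[0,N]$.

\emph{Step 1: Slow integers.} For $x\in\bigcup_hhA$, let $\ell(x)$ be the least size of a multiset of nonzero elements of $A$ with sum $x$. Among the multisets of that size, call the one with lexicographically first multiplicity vector \emph{canonical}; this device also appears in~\cite{NR}. Submultisets of canonical multisets are canonical, and distinct canonical multisets have distinct sums.

Call $x\in F\cap\bigcup_hhA$ \emph{slow} if $\ell(x)>6R$. If nothing is slow, then our sequence is constant and we are done. The canonical multiset of a slow integer has fewer than $2R$ terms exceeding $D/2$, so it has more than $4R$ other terms. One of these other terms has multiplicity greater than $R$. Indeed, otherwise the inequality $m+1\ge(R+1)^{m/R}$ for $0\le m\le R$ would give at least $(R+1)^4>|F|$ submultisets, with distinct sums in $F$.

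Let $P$ be the set of elements occurring in canonical multisets of slow integers. For each $a\in P$, we can choose $b_a\in A$ with $0<b_a\le D/2$ such that $a$ together with $R$ copies of $b_a$ is canonical. Put $b:=\max_ab_a$ and $J:=\min\{R,\lfloor D/b\rfloor\}\ge2$, and define
$$E:=\{a+jb':\ a,b'\in A,\ b'\le b,\ 0\le j\le J\}\subseteq[0,2D]\cap(J+1)A.$$

\emph{Step 2: We have $|E|\le24DJ/R$.} This is clear if $J=R$. Otherwise $D<2Jb$. The image of $E$ modulo $D$ has at least $|E|/3$ elements, so \eqref{eq:kneser} provides $s\le6D/|E|$ and $y\in sE$ with $y\equiv Rb\pmod D$. Here $y\le2sD<4sJb$ and $\ell(y)\le2sJ$. If $4sJ<R$, then $Rb=y+iD$ with $0<i\le R/2$, and so $\ell(Rb)<R$. This is impossible, because $R$ copies of $b$ form a canonical multiset. Hence $s\ge R/(4J)$, which gives the bound.

\emph{Step 3: A short description.} For $a\in P$ and $2\le j\le J$, the multisets consisting of $a$ and $j$ copies of $b_a$ are distinct and canonical, and their sums lie in $E$. Thus
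$$|P|\le|E|/(J-1)\le48N/R.$$

In each residue class modulo $b$, split $A$ into maximal runs in which consecutive elements differ by at most $Jb$. If $a$ is the last element of a run, then $a+b,\ldots,a+Jb$ lie in $E$, and different runs give disjoint sets of this kind. So there are at most $|E|/J\le24N/R$ runs. Let $\bar A\supseteq A$ be obtained by filling in each run to a progression of difference $b$. We claim that
$$t\bar A\subseteq(t+J)A\qquad\text{for all }t\in\N.$$
To see this, fix $t$ runs, start from the sum of their first elements, and advance one summand at a time until reaching the sum of their last elements. Each step is a multiple of $b$ of size at most $Jb$. Hence every element of the sum of the $t$ filled-in runs lies in $tA+\{0,b,\ldots,Jb\}$.

For $h\ge7R$, it follows that
$$hA\cap F=\big((6R)\bar A\cup h(P\cup\{0\})\big)\cap F.$$
Indeed, the claim gives one containment. For the other, the slow elements of $hA$ lie in $h(P\cup\{0\})$, and the remaining elements of $hA\cap F$ lie in $(6R)A$. The right-hand side is determined by $D$, $b$, $P$, and the endpoints of the runs.
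\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) with $n=2$ give the upper bounds on $\kappa(H)$ and $\nu(H)$, and \eqref{eq:FKZ} gives the lower bound on $\kappa(H)$. Let $H$ be large, and put $N:=\nu(H)$ and $R:=\lfloor H/14\rfloor$, so that $R\le N\le R^3$ by \eqref{eq:FKZ} and part (ii). Pairs of subsets of $[0,N]$ produce at least $2^{H/2}$ sign patterns on $[7R,H]$. Proposition~\ref{prop:count} now gives $2^{H/2}\le N^{O(N/R)}$, that is, $N\gg H^2/\log H$.
\end{proof}

\section{Arbitrary abelian groups}\label{sec:groups}

We construct a switchboard in a lattice whose shadows remain isolated modulo every prime. A random homomorphism then carries it to any large group.

\subsection{A building block for all characteristics}
Put $m:=H-1$. Let $\Gamma$ be the free abelian group on generators $x_i,z_i,a_i,b_i$ for $1\le i\le m$, a generator $v$, and a finite set $U$ of further generators. Let \emph{block $i$} consist of
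$$x_i,\quad z_i,\quad a_i,\quad x_i+v-a_i,\quad b_i,\quad2x_i-b_i.$$
For $S\subseteq[1,m]$, write $x_S:=\sum_{i\in S}x_i$, and define $z_S$ likewise. Each $u\in U$ has one of the following types, where $1\le\ell\le m$ and $F:=[1,\ell]$. The type specifies the \emph{companions} of $u$ and the sets $S\subseteq[1,m]$ that are \emph{allowed} for $u$.
\begin{center}
\begin{tabular}{lll}
type&companions&allowed sets\\ \hline
$\mathrm I_\ell$&$u+x_F-z_F$&those not containing $F$\\
$\mathrm{II}_\ell$&$u+x_F-z_F+z_1-v$&those not strictly containing $F$\\
$\mathrm{III}$&$u+x_j-z_j$ for all $1\le j\le m$&only $\emptyset$
\end{tabular}
\end{center}
Let \emph{block $u$} consist of $u$ and its companions. Set $X:=\{x_1,\ldots,x_m\}$, and let $W$ consist of all other elements of all blocks.

\begin{lemma}\label{lem:modp}
The points $h$-exposed to $u$ are exactly the points $u+x_S$ with $S$ allowed and $|S|=h-1$. Moreover, for such $S$ and any prime $p$, if $h$ elements of $X\cup W$ have sum congruent to $u+x_S$ modulo $p\Gamma$, then they are $u$ and the $x_i$ with $i\in S$.
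\end{lemma}

\begin{proof}
A sum with a repeated $x_i$ is not exposed, since $2x_i=b_i+(2x_i-b_i)$. Sets that are not allowed are ruled out by the identities
\begin{align*}
u+x_F&=(u+x_F-z_F)+z_1+\cdots+z_\ell,\\
u+x_F+x_j&=(u+x_F-z_F+z_1-v)+z_2+\cdots+z_\ell+a_j+(x_j+v-a_j),\\
u+x_j&=(u+x_j-z_j)+z_j.
\end{align*}

It remains to prove the second assertion. Let $\phi_i$ be the sum of the $x_i$-coordinate and the $z_i$-coordinate. For $i\ge2$, this functional vanishes on all elements outside block $i$, so every block $i\in S\setminus\{1\}$ supplies a summand. The number of summands from block $u$ is $1$ modulo $p$, and the number from any other block $u'$ is $0$ modulo $p$. There are only $|S|+1$ summands, so block $u$ supplies exactly one and the other blocks $u'$ supply none. Also, the $a_i$- and $b_i$-coordinates show that if block $i$ supplies a summand other than $x_i,z_i$, then it supplies at least two such summands.

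Suppose that the summand from block $u$ is not a companion of type II. Then $\phi_1$ shows that block $1$ is used if $1\in S$. So the other summands consist of exactly one of $x_i,z_i$ for each $i\in S$. A companion would force $z_i$ to occur for all $i\in F$ (type I) or for some $i$ (type III), and then $S$ would not be allowed. Hence the summand is $u$, and the $z$-coordinates show that no $z_i$ occurs.

Suppose instead that the summand is a companion of type $\mathrm{II}_\ell$. The $v$-coordinate forces some $x_j+v-a_j$ to occur, so block $j$ supplies two summands other than $x_j,z_j$. Counting summands, we see that $1\in S$ and $j\in S\setminus\{1\}$, that block $j$ supplies nothing else, and that no block $i\notin S\setminus\{1\}$ is used. The $z$-coordinates force $z_2,\ldots,z_\ell$ to occur, so $[2,\ell]\subseteq S\setminus\{j\}$. Thus $S$ strictly contains $F$, a contradiction.
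\end{proof}

\subsection{Transfer to a given group}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Form the switchboard $A\subseteq\Gamma\times\Z^2$ of Lemma~\ref{lem:hexagon}. By Lemma~\ref{lem:modp}, a switch of type III has loss $\one_{h=1}$, and the losses of types $\mathrm{II}_\ell$ and $\mathrm I_\ell$ differ by $\one_{h=\ell+1}$. So we can realize the targets with at most $2n^2H$ switches, at most $n^2$ of which have type III. Then $|A|\ll n^2H$, and all shadows are empty for $h>H$.

Let $(y,0)$ lie in a shadow in $hA$, and let $(y',\theta)$ be any other point of $hA$. Their difference is not divisible by any prime $p$. Indeed, if $y'\equiv y\pmod{p\Gamma}$, then Lemma~\ref{lem:modp} gives $y'=y$ and $\theta\in\Theta^\circ$, and no element of $\Theta^\circ$ is divisible by $p$. The difference is thus a primitive vector.

If $G$ is finite, then a uniformly random homomorphism $\Gamma\times\Z^2\to G$ sends a given primitive vector to $0$ with probability $1/|G|$. Since $|hA|\le2^{|A|+H}$ for $h\le H$, we have at most $H4^{|A|+H}$ differences to consider, and this is less than $C_n^H$ for a suitable $C_n$. So some homomorphism makes all shadow points isolated. The same conclusion holds if $G$ is infinite, since then $G$ contains either $\Z$ or arbitrarily large finite subgroups. Lemmas~\ref{lem:image} and~\ref{lem:assemble} finish the proof.
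\end{proof}

\section{Prescribing the limiting order}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We may assume that all of the tuples lie in $[1,n]^n$. The case $G=\Z$ is \cite[Theorem 1.2]{kravitz}, so we may also assume that $G$ is a torsion group.

Suppose first that $G$ has bounded exponent. Then for some prime $p$ it contains $\F_p^N$ for every $N$. Take sets $A_k\subseteq\F_p^N$ from Theorem~\ref{thm:groups}. Let $B$ be the standard basis of $\F_p^{2H+2}$, and let $B'$ be its image modulo the line spanned by
$$e_1+\cdots+e_{H+1}-e_{H+2}-\cdots-e_{2H+2}.$$
This vector lies in $hB-hB$ for $h>H$, whereas for $h\le H$ every element of $hB-hB$ has a zero coordinate. So $|hB'|=|hB|$ for $h\le H$, and $|hB'|<|hB|$ for $h>H$. As in the product construction of~\cite{kravitz}, the Cartesian products of $A_k$ with $\tau_\infty(k)$ copies of $B$ and $n-\tau_\infty(k)$ copies of $B'$ have the required properties.

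Now suppose that the orders of the elements of $G$ are unbounded. Take sets $A_k\subseteq\Z$ from Theorem~\ref{thm:groups}, translated by a common amount so that they lie in some $[0,D]$. Fix an integer $Y>HD+(H+1)^2$. The set of element orders is closed under least common multiples, so $G$ has cyclic subgroups of orders $N_1<\cdots<N_n$ with $N_1>Y^{n+1}$ and $N_t\mid N_{t+1}$. Put
$$B:=\{0\}\cup\{Y^t,\ (H+1)Y^t+N_t:\ 1\le t\le n\},$$
and let $A_k'$ be the image of $A_k+B$ in $\Z/N_{\tau_\infty(k)}\Z$, viewed as a subgroup of $G$.

For $h\le H$, every element of $hA_k+hB$ is congruent modulo $N_1$ to a number
$$a+\sum_{t=1}^n\big(i_t+(H+1)j_t\big)Y^t,\qquad a\in hA_k,\quad 0\le i_t,j_t\le H,$$
where $i_t,j_t$ are the multiplicities of the nonzero elements of $B$. This residue determines $a$ and all of the $i_t,j_t$. Hence $|hA_k'|=|hA_k|\,|hB|$, and these quantities are ordered as $\tau_h$.

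For $h>H$, the set $hA_k+hB$ does not depend on $k$, and for each $t$ it contains two elements that differ by exactly $N_t$. Its image modulo $N_t$ is therefore strictly smaller than its image modulo $N_{t+1}$ for each $t<n$. So the quantities $|hA_k'|$ are ordered as $\tau_\infty$.
\end{proof}

\end{document}
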